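\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill$\rule{2mm}{3mm}$}
\newenvironment{proof}{\par{\noindent \bf Proof:}}{\qed \par\medskip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Near-Optimal Convergence Speed of Binary Consensus\\ with Small Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the binary consensus (exact majority) problem can be solved on an arbitrary network of $n$ anonymous nodes with very little memory. Pairs of nodes meet at the instants of Poisson processes, and all nodes must settle, with probability $1$, on the initial majority value. For general graphs, the known time bounds for protocols with small memory are governed by random walks. They can exceed the time needed to spread a single bit by a polynomial factor.

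We give a protocol with $O(\log\log n)$ bits per node whose expected convergence time is at most $\min\{\sigma+1/q_{\min},\,1/\lambda\}$ times a polylogarithmic factor, for every voting margin. Here $\sigma$ is the time for a rumour to travel between two nodes, $q_{\min}$ is the smallest positive contact rate and $\lambda$ is the spectral gap. The protocol needs only a polynomial upper bound on $n$ and on the ratio of the rates. No protocol, whatever its memory, has worst-case expected time below $\sigma/12$.

With equal rates, the protocol is therefore optimal up to polylogarithmic factors on every sparse graph and on every expander. On a graph with $m$ edges and diameter $D$ it takes $\tilde O(mD)$ interactions. This lowers the worst-case bound for polylogarithmically many states from $\tilde O(n^4)$ to the optimal $\tilde O(n^3)$. We also determine, up to polylogarithmic factors, the best convergence time that can be obtained on a given graph by tuning the contact rates, a question raised by Draief and Vojnovi\'c (2012).
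\end{abstract}

\section{Introduction}

Many networked systems have to reach a collective decision through random pairwise contacts between simple devices. The basic instance is \emph{binary consensus}, also known as exact majority. Every node starts with one of two values, and all nodes must end up reporting the value that was more frequent at the start. The answer has to be right with probability $1$, even if the majority leads by a single vote. The nodes have no identifiers, do not choose whom they meet, and can store only a few bits.

The interval consensus algorithm of B\'en\'ezit, Thiran and Vetterli~\cite{BTV} solves this problem on every connected graph with four states. Draief and Vojnovi\'c~\cite{DV} bounded its expected convergence time in terms of the contact rates. They closed by asking for lower bounds, and for the best convergence time that can be achieved on a given graph under memory and communication constraints when the rates may be tuned.

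The natural benchmark is the time that a rumour takes to cross the network. No protocol can beat it, and nodes with identifiers and unlimited memory can match it by forwarding all the votes that they have heard of. With small memory there is an obstacle. A rumour is fast because it is copied at every contact, whereas a vote must be counted exactly once. The known small-memory protocols for general graphs therefore let the votes diffuse, and their time bounds are at least the relaxation time of a random walk.

In this paper we show that diffusion can be avoided. We construct a protocol with polylogarithmically many states whose convergence time is, up to a polylogarithmic factor, at most the rumour spreading time plus the mean waiting time of the slowest edge. Up to the same factor, it is also at most the relaxation time. The second term of the first bound is harmless whenever the rates are equal and the graph has a cut with polylogarithmically many edges. Hence the protocol is nearly optimal on every tree, every planar graph and, more generally, every graph of polylogarithmic average degree. This is optimality on each individual graph, against all protocols, including those designed for that graph and given unlimited memory.

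The polylogarithmic factors are large and we have not tried to reduce them. For graphs that combine large edge connectivity with poor expansion, our upper and lower bounds may still be polynomially far apart.

\paragraph{Necklace example} Place $k+1$ hubs in a row and join each two consecutive hubs by $k^2$ paths of length two, so that $n\sim k^3$. Give every edge rate $1$. The relaxation time is $\Omega(n^{2/3})$. A vote that walks from one end to the other needs time $\Omega(n^{1/3})$ however it is steered, because it has to wait at $k$ nodes of degree two. A rumour tries many parallel paths at once. It passes from hub to hub in time $O(1/k)$ and crosses the network in time $O(1)$. On this graph the convergence time $T$ of our protocol satisfies
$$
\E(T)=(\log n)^{O(1)} .
$$

\paragraph{Outline of the Paper} Section~\ref{sec:rel} reviews earlier work, and Section~\ref{sec:alg} describes the model and the protocol. Section~\ref{sec:gen} states and proves the upper bound (Theorem~\ref{thm:main}) together with a lower bound. Section~\ref{sec:app} applies them to particular graphs and to the choice of the contact rates. Section~\ref{sec:conc} concludes. The more routine proofs are in the appendix.

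\section{Related Work}\label{sec:rel}

With equal rates, our model is that of population protocols~\cite{AADFP} on a graph. In that literature time is counted in interactions, and one unit of our time corresponds to $m$ interactions, where $m$ is the number of edges.

On the complete graph the problem is well understood. The four-state protocol needs $O(n^2\log n)$ interactions~\cite{DV,MNRS}, and three states do not suffice for exact majority~\cite{MNRS}. A line of work that includes~\cite{AGV,AAG} led to the protocol of Doty et al.~\cite{Doty}, with $O(\log n)$ states and the optimal $O(n\log n)$ interactions.

For regular graphs, Alistarh, Gelashvili and Rybicki~\cite{AGR} obtained bounds in terms of the conductance. The work closest to ours is that of Rybicki, Solnerzik, Stietel and Vacus~\cite{RSSV}. On a graph with degrees between $\delta$ and $\Delta$, their protocol has $O(\log^2 n)$ states and takes $O((\Delta/\delta)\tau_{\rm rel}\log^2n)$ interactions. Here $\tau_{\rm rel}$ is the relaxation time of the walk induced by the interactions, which is of order $n^3$ on a cycle and $n^4$ on a lollipop graph. They also proved lower bounds of $\Omega(n\max\{D,\log n\})$ for regular graphs of diameter $D$, and of $\Omega(mD)$ for certain graphs. For trees, Rybicki, Solnerzik and Vacus~\cite{RSV} obtained $O(n^2\log n)$ interactions with $2^{O(\Delta^2)}$ states, by pushing the votes towards a root. Our bound matches both lower bounds of~\cite{RSSV} up to polylogarithmic factors. The protocols of~\cite{Doty,RSSV} have much smaller polylogarithmic factors on expanders, and that of~\cite{RSV} has fewer states on trees of bounded degree.

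Tasks that tolerate duplicated messages were already known to be solvable in nearly the rumour spreading time. Examples are approximate summation~\cite{MS} and leader election, for which Alistarh, Rybicki and Voitovych~\cite{ARV} use $O(\log^2n)$ states. In contrast, gossip averaging~\cite{Boyd} and the recent exact counting protocol of Berenbrink et al.~\cite{Ber} have time bounds governed by the spectral gap. Fast exact aggregation is also possible when nodes choose their partners and can store a spanning tree~\cite{DMP}. Neither is possible here.

Several of our ingredients are borrowed. Repeated cancellation and doubling, and the use of a slow protocol as a fallback, go back to Angluin, Aspnes and Eisenstat~\cite{AAE}. Our clock is a variant of those in~\cite{ARV,RSSV}, and our lower bound is an indistinguishability argument of the kind used in~\cite{RSSV}. The concentration estimate in Lemma~\ref{lem:dist} adapts a martingale argument of Aldous~\cite{Ald}, and rounding errors in averaging are bounded as by Sauerwald and Sun~\cite{SS}. To our knowledge, the new elements are a scale of metrics that interpolates between the graph distance and the rumour spreading time, and its use to move and pair votes without copying them (Lemmas~\ref{lem:closure}--\ref{lem:gather}).

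\section{Algorithm and Notation}\label{sec:alg}

\paragraph{Pairwise interactions} Let $V$ be a set of $n\ge3$ nodes. As in~\cite{DV}, each pair $\{u,v\}$ is in contact at the instants of an independent Poisson process of rate $q_{u,v}=q_{v,u}\ge 0$. The pairs with positive rate form a connected graph $G=(V,E)$. We write $Q=(q_{u,v})$, and $q_{\min}$ and $q_{\max}$ for the smallest and largest positive rates. Node $v$ has an input $x_v\in\{-1,+1\}$, and $\sum_vx_v\neq0$.

A protocol has a finite set of states, the same for all nodes. The initial state of a node is determined by its input, and its output is determined by its state. At a contact, the two nodes update their states as a function of these states and of a constant number of fresh fair coins. A configuration is \emph{stable} if all outputs equal the sign of $\sum_v x_v$ and no sequence of contacts and coins can change an output. The \emph{convergence time} $T$ is the first time at which the configuration is stable. This is often called the stabilization time.

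\paragraph{Example} The protocol looks for a proof that the sum of the inputs has a given sign. Suppose that five nodes hold $(1,-1,1,1,1)$. Moving one unit from node~1 to node~2, and one from node~4 to node~3, gives $(0,0,2,0,1)$. Each node now halves its value and rounds down, which gives $(0,0,1,0,0)$. A negative sum stays negative under both operations. As no negative entry is left, the majority must be $+1$. This conclusion is valid no matter how the transfers were chosen. The difficulty is to choose them so that, quickly, at most one odd entry remains before each halving.

\paragraph{Parameters} The protocol depends on one integer $N$, which we may assume to exceed a large constant. Put $\Lambda=\lceil\log_2N\rceil$, $H=4\Lambda$, $J=9\Lambda$ and $Y=\Lambda^{11}$. Let $b$ be the power of two in $[10\Lambda,20\Lambda)$. Three further integers $M$, $\ell$ and $L$ are large even multiples of $\Lambda$.

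\paragraph{Two tests} The nodes run a fixed \emph{program} of $R=O(\Lambda^{10})$ rounds. For each sign $\varepsilon\in\{-1,+1\}$ it contains the following two tests. Each test starts with $y_v=\varepsilon x_v$, where $y_v$ is an integer register with range $[-Y,Y]$.
\begin{description}
\item[Halving test.] There are $\Lambda$ phases. During a phase, the registers $y_v$ change only by transfers of a unit between two nodes in contact. A transfer that would leave the range is refused. At the end of the phase, $y_v$ is replaced by $\lfloor y_v/2\rfloor$. A node \emph{accepts} if its final value is nonnegative. The choice of the transfers is described in Section~\ref{sec:halving}.
\item[Doubling test.] There are $2\Lambda$ phases of one round each. Two nodes in contact replace their values by their mean, one rounded up and the other down, in random order. At the end of the round, a node with $2y_v<-Y$ declares failure, and any other node replaces $y_v$ by $\min\{2y_v,Y\}$. A node \emph{accepts} if it never declared failure and its final value is nonnegative.
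\end{description}
After the tests there is one round for each of the four tests, in which the nodes that did not accept it start a rumour. The \emph{verdict} of a node is the first test that it accepted and against which it heard no rumour, or ``none'' if there is no such test. Rounds $R-1$ and $R$ are idle.

\paragraph{State update rules} A node stores its input, the registers of the program, a timer and a \emph{clock value}. The clock value is either $\infty$ or a pair $(h,r)$, with an \emph{epoch} $1\le h\le H$ and a round $1\le r\le R$. Clock values are ordered lexicographically, with $\infty$ on top, and start at $(1,1)$. A fair coin makes each contact a \emph{clock contact} or a \emph{data contact}.
\begin{enumerate}
\item At a clock contact, both nodes take the larger of their clock values.
\item A node with value $(h,r)$, $r<R$, divides its clock contacts since acquiring that value into blocks of $b$, and tosses a coin at each contact. A block succeeds if its first $h$ coins are heads. After $M$ successful blocks the node moves to $(h,r+1)$.
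\item At a data contact between two nodes with the same value $(h,r)$, they apply the rule of round $r$. Data contacts between nodes with different clock values have no effect.
\item A node that enters a new epoch restarts the program from its input. A node that skips rounds performs them as if it had no contacts in them.
\item A node in round $R$ has \emph{halted}. If two halted nodes of epoch $h$ have a clock contact, and their verdicts differ or are ``none'', both move to $(h+1,1)$, or to $\infty$ if $h=H$.
\item Nodes with value $\infty$ run the four-state protocol of~\cite{BTV} among themselves, each starting from its input.
\end{enumerate}
A halted node whose verdict is a test outputs the sign $\varepsilon$ of that test. A node with value $\infty$ uses the output of the four-state protocol. Every other node outputs its input.

\paragraph{Additional notation} A \emph{rumour} is passed on at every contact of an informed node. For $S\subset A\subset V$, let $\Phi_A(S,t)$ be the set informed at time $t$ when $S$ is informed at time $0$ and only contacts inside $A$ are used. Let $\tau(u,v)$ be the first time at which $v\in\Phi_V(\{u\},t)$. The \emph{spreading time} and the \emph{spectral gap} are
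$$
\sigma=\max_{u,v\in V}\E(\tau(u,v)),\qquad
\lambda=\min_{z\ne0,\ \sum_v z_v=0}\frac{\sum_{\{u,v\}\in E}q_{u,v}(z_u-z_v)^2}{\sum_vz_v^2}.
$$
We write $q_v=\sum_uq_{u,v}$ and $q^*=\max_vq_v$. The notation $\tilde O$ and $\tilde\Theta$ hides powers of $\log n$.

\section{General Bound for the Expected Convergence Time}\label{sec:gen}

Our bound is expressed through the quantity
$$
\theta(Q)=\min\left\{\sigma+\frac1{q_{\min}},\ \frac1\lambda\right\}.
$$
We first record some standard facts on the spreading time.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[(a)]
\item $\E(\tau(u,v))$ is a metric on $V$. For $u\ne v$, we have $\P(\tau(u,v)\le t)\le t/\E(\tau(u,v))$, and $\P(\tau(u,v)>2k\sigma)\le2^{-k}$ for every integer $k\ge1$.
\item The total rate across any cut is at least $1/\sigma$. Moreover, $\E(\tau(u,v))$ is at most the sum of the inverse rates along any path from $u$ to $v$.
\item $\sigma\le(4\log n+2)/\lambda$. In particular, $\sigma=O(\theta(Q)\log n)$.
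\end{enumerate}
\end{lemma}

The following is our main result.

\begin{theorem}\label{thm:main}
The protocol of Section~\ref{sec:alg} has $(\log N)^{O(1)}$ states, and it reaches a stable configuration with probability $1$ on every connected network. If $n\le N$ and $q_{\max}/q_{\min}\le N$, then for every input
$$
\E(T)=O\left(\theta(Q)\log^{13}N\right),
$$
with an absolute implied constant. The same bound holds for $T$ with probability at least $1-N^{-8}$.
\end{theorem}

The protocol is not given $\sigma$, $\lambda$, the degrees or a leader, and the bound does not depend on the voting margin.

We outline the proof. The nominal length of a round doubles from one epoch to the next, so after a while a round is long enough for a rumour to cross the network and for every edge to be used. The task is then to pair the odd entries of $y$ in polylogarithmically many rounds, although they may be polynomially many edges apart. By slowing a rumour down by powers of two, we obtain metrics $d_0,\ldots,d_J$. Consecutive ones differ by a bounded factor, the network has diameter at most $1$ in $d_J$, and $d_0$ is essentially the graph distance. We go down this scale twice. The inner descent thins a region, in many places at once, until a path between two given nodes can be read off. All parts of the path then pass on one unit in parallel. The outer descent uses such transfers to bring each odd entry close to another one.

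\paragraph{Tightness of the bound} The next proposition shows that Theorem~\ref{thm:main} is optimal, up to a polylogarithmic factor, on every network where $1/q_{\min}$ or $1/\lambda$ is at most $\sigma$ times a polylogarithmic factor.

\begin{proposition}\label{pro:lower}
For every network and every protocol, even one in which the nodes have identifiers, unlimited memory and knowledge of $Q$, there is an input with $\E(T)\ge\sigma/12$.
\end{proposition}

\subsection{Proofs of Lemma~\ref{lem:sigma} and Proposition~\ref{pro:lower}}

\paragraph{Lemma~\ref{lem:sigma}} Symmetry follows by reversing time, and the triangle inequality from the strong Markov property. Cut time into windows of length $t$. In each window, independently, a fresh rumour from $u$ reaches $v$ with probability $p=\P(\tau(u,v)\le t)$. Hence $\E(\tau(u,v))\le t/p$ and $\P(\tau(u,v)>kt)\le(1-p)^k$. For $t=2\sigma$, Markov's inequality gives $p\ge1/2$. This proves (a). For (b), a rumour must wait for a contact across the cut, and it can follow any fixed path.

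For (c), start with the indicator vector $z$ of $u$, and average the two entries at every contact. A contact of $\{w,w'\}$ lowers $\sum_v(z_v-1/n)^2$ by $(z_w-z_{w'})^2/2$. Thus the expectation of this sum at time $t$ is at most $e^{-\lambda t/2}$. Before time $\tau(u,v)$ we have $z_v=0$, so $\P(\tau(u,v)>t)\le\min\{1,n^2e^{-\lambda t/2}\}$. Integrating over $t$ gives (c).\qed

\paragraph{Proposition~\ref{pro:lower}} Take $u,v$ with $\E(\tau(u,v))=\sigma$, and a third node $w$. By the triangle inequality, after exchanging $u$ and $v$ if necessary, $\E(\tau(w,v))\ge\sigma/2$. By Lemma~\ref{lem:sigma}(a), the time $\tau=\min\{\tau(u,v),\tau(w,v)\}$ satisfies $\P(\tau\le t)\le3t/\sigma$, so $\E(\tau)\ge\sigma/6$.

Give the nodes other than $u$ and $w$ inputs with sum $0$ or $1$. Run the protocol once with $x_u=x_w=1$ and once with $x_u=x_w=-1$, using the same contacts and coins. The two majorities differ, but $v$ has the same state in both runs until time $\tau$. Hence the two convergence times have sum at least $\tau$.\qed

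\subsection{Proof of Theorem~\ref{thm:main}}

We rescale time so that $q_{\min}=1$, and write $\theta=\theta(Q)$. Under the hypotheses of the time bound, $1\le q^*\le N^2$. Lemma~\ref{lem:sigma}(b) and the inequality $\lambda\le2q^*$ give
\begin{equation}\label{equ:range}
\frac1{2q^*}\le\theta\le N .
\end{equation}
An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $N^{-\gamma}$, where $\gamma$ can be made as large as we wish by increasing the constants in our parameters. We take union bounds over $N^{O(1)}$ such events without comment.

The nominal length of a round in epoch $h$ is
$$
\omega_h=2bM2^h/q^* .
$$
Call epoch $h$ \emph{long} if $\omega_h\ge c_0\theta\Lambda^2$, where $c_0$ is a large constant. By (\ref{equ:range}), epoch $H$ is long, and the first long epoch $h^*$ has $\omega_{h^*}=O(\theta\Lambda^2)$.

The next lemma, proved in Appendix~\ref{app:rounds}, lists what the clock provides. A set of nodes is always represented by one bit at each node.

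\begin{lemma}\label{lem:rounds}
W.h.p., within time $O(R(\omega_h+\sigma\Lambda))$ of the start of epoch $h$, either some node leaves that epoch, or all nodes have halted with the same test as their verdict.

If epoch $h$ is long, then w.h.p.\ its clock values evolve in such a way that, conditionally on this evolution and on the earlier rounds, each round $r\le R-2$ has the following properties.
\begin{enumerate}[(a)]
\item Data contacts are independent Poisson processes of rates $q_{u,v}/2$, and all nodes are in the round together for a time at least $0.99\,\omega_h$.
\item W.h.p., every node can toss $2b$ private coins, and a rumour carried by data contacts reaches all nodes. If $\theta=\sigma+1$, then w.h.p.\ every edge has a data contact.
\item For $0\le j\le J$ there is an operation, the \emph{level-$j$ flood}, which takes a round of coin tosses and one further round, and uses $O(1)$ registers with $O(\Lambda)$ values. Given $S\subset A$, it produces a set that stochastically contains $\Phi_A(S,t_j)$ and is stochastically contained in $\Phi_A(S,9t_j/8)$. The times $t_j$ satisfy
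$$
t_j=2^jt_0,\qquad t_J\ge\sigma,\qquad 8t_0\sum_{\{u,v\}\in E}q_{u,v}\le1 .
$$
\end{enumerate}
\end{lemma}

The nodes do not know the times $t_j$. The heart of the proof is the first of the following two propositions, proved in Section~\ref{sec:halving}. The second is proved in Appendix~\ref{app:doubling}.

\begin{proposition}\label{pro:halving}
The halving test can be programmed with $O(\Lambda^{10})$ rounds and $O(1)$ registers, each with $\Lambda^{O(1)}$ values, so that the following holds. If $\theta=\sigma+1$, then in a long epoch, w.h.p.\ all nodes accept the halving test for the majority sign.
\end{proposition}

\begin{proposition}\label{pro:doubling}
If $\theta=1/\lambda$, then in a long epoch, w.h.p.\ all nodes accept the doubling test for the majority sign.
\end{proposition}

\paragraph{Number of states} The clock value, the timer and each of the $O(1)$ registers take $\Lambda^{O(1)}$ values, so there are $\Lambda^{O(1)}$ states.

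\paragraph{Correctness} This part does not use the hypotheses on $n$ and the rates. Suppose that all nodes have halted in the same epoch, with the same test as their verdict. Then all of them accepted that test. Every node has performed the rounds of the epoch in order, and registers were exchanged only between nodes in the same round. So the final registers are those of a round-by-round execution of the program, with some sequence of contacts in each round.

In any such execution, transfers and averaging preserve $\sum_vy_v$. Halving keeps a negative sum negative, and so does doubling if no node declares failure. All final values are nonnegative, so $\varepsilon\sum_vx_v\ge0$ and $\varepsilon$ is the majority sign. No rule can change a state any more, and the configuration is stable.

Clock values only increase, so they are eventually constant. With probability $1$ they are then all equal, by rule~1, and the common value is $\infty$ or some $(h,R)$, by rule~2. In the second case, rule~5 shows that we are in the situation just considered. In the first case the nodes run the four-state protocol, with finitely many contacts omitted, and it reaches a stable configuration (see~\cite{BTV} or Appendix~\ref{app:fallback}).

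\paragraph{Convergence time} If epoch $h^*$ is started, then by Propositions~\ref{pro:halving} and~\ref{pro:doubling}, w.h.p.\ some test is accepted by all nodes. By Lemma~\ref{lem:rounds}(b), every node takes the first such test as its verdict, and no node leaves the epoch. Hence, with probability at least $1-N^{-8}$,
$$
T\le\sum_{h\le h^*}O(R(\omega_h+\sigma\Lambda))=O(R\,\omega_{h^*}+HR\,\sigma\Lambda)=O(\theta\Lambda^{13}),
$$
where we used Lemma~\ref{lem:sigma}(c). From any reachable configuration, the expected time to reach a stable one is $O(N^5)$, as shown in Appendix~\ref{app:fallback}. By the Markov property, the exceptional event adds $O(N^{-3})$ to $\E(T)$. This is $O(\theta)$ by (\ref{equ:range}).\qed

\subsection{Proof of Proposition~\ref{pro:halving}}\label{sec:halving}

We work in a long epoch with $\theta=\sigma+1$. We treat the operations of Lemma~\ref{lem:rounds}(b) as free of error, since w.h.p.\ none of them fails. In particular, in one round every node can learn whether it has a neighbour in a given set.

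A node can be \emph{elected} from a nonempty set of candidates by repeating the following $\Theta(\Lambda)$ times. Each candidate tosses a coin, those with heads start a rumour, and those with tails withdraw if they hear it. Some candidate always remains, and two given candidates both survive a repetition with probability at most $1/2$. We first elect a leader among all nodes. By announcing its coins, the leader provides \emph{common coins} in $O(1)$ rounds each.

All loops below have lengths that depend only on $N$. Their counters are functions of the round number, and nodes that finish early stay idle.

\paragraph{Step 1: A scale of metrics} Fix a level $j$ and a set $A\subset V$. A \emph{hop} adds to a set $S\subset A$ all its neighbours in $A$. An \emph{ideal step} consists of a hop, an application of $\Phi_A(\cdot,gt_j)$ with $g$ uniform on $\{5,6,7,8\}$, and another hop. Define
$$
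d_{j,A}(u,v)=\frac{1}{0.9\,\ell}\ \E(\text{number of ideal steps from }\{u\}\text{ until }v\text{ is reached}).
$$
This is infinite if $u$ and $v$ are not connected inside $A$. We put $d_{j,A}(S,v)=\min_{u\in S}d_{j,A}(u,v)$.

The nodes imitate an ideal step by a \emph{real step}: a hop, $g$ level-$j$ floods, and a hop, where $g$ comes from common coins. A \emph{spread} is a sequence of $\ell$ real steps, and takes $O(\Lambda)$ rounds. We claim that
\begin{equation}\label{equ:sandwich}
\text{a spread dominates $\ell$ ideal steps, and is w.h.p.\ dominated by $3\ell/2$ ideal steps.}
\end{equation}
The first part is immediate from Lemma~\ref{lem:rounds}(c). For the second, $9g/8\le g+1$. So a real step with $g\le7$ is dominated by an ideal step with parameter $g+1$. A real step with $g=8$ is dominated by an ideal step with parameter $5$, followed by one more independent ideal step. The ideal steps obtained in this way are independent, with uniform parameters. Their number is $\ell+\mathrm{Bin}(\ell,1/4)$, which is at most $3\ell/2$ w.h.p.

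\begin{lemma}\label{lem:dist}
\begin{enumerate}[(a)]
\item $d_{j,A}$ is a metric, possibly with infinite values. It does not increase when $A$ is enlarged, and neighbours in $A$ are at distance at most $1$.
\item $d_{j-1,A}\le4d_{j,A}$ and $d_{J,V}\le1$. The graph distance inside $A$ is at most $3\ell\,d_{0,A}$.
\item If $d_{j,A}(u,v)\le k$ for an integer $k\ge1$, then $k\ell$ ideal steps from $u$ reach $v$ w.h.p. If $d_{j,A}(u,v)>2$, then w.h.p.\ $3\ell/2$ ideal steps from $u$ do not reach $v$.
\item W.h.p., $k$ successive spreads from $S$ reach every node within distance $k$ of $S$, and one spread from $S$ reaches only nodes within distance $2$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of a sequence of ideal steps is invariant under time reversal, which gives symmetry. The rest of (a) follows from the Markov property and monotonicity.

Four ideal steps at level $j-1$ run the rumour for a time at least $20t_{j-1}\ge8t_j$, and begin and end with a hop. They therefore dominate one ideal step at level $j$. At level $J$, an ideal step in $V$ reaches a given node with probability at least $4/5$, since $t_J\ge\sigma$. At level $0$, an ideal step contains at most one contact in expectation. It lowers the graph distance to $v$ by at most two plus its number of contacts, so Wald's identity completes the proof of (b).

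For (c), we may assume that $u$ and $v$ are connected inside $A$. For $S\ni u$, let $f(S)$ be the expected number of ideal steps from $S$ until $v$ is reached. The function $f$ decreases as $S$ grows. If $v\notin S$, one ideal step lowers $f$ by exactly $1$ in expectation.

We show that this decrease has an exponential tail. An ideal step begins with a hop, so adding any neighbours of $S$ to $S$ lowers $f$ by at most $1$. In particular, each newly informed node lowers $f$ by at most $1$. An ideal step dominates $\Phi_A(\cdot,5t_j)$. Hence, from any set, running the rumour for a time at most $10t_j$ lowers $f$ by at most $2$ in expectation, and by $4$ or more with probability at most $1/2$. Now stop and restart the rumour each time that $f$ has dropped by a further $4$. Each such drop is less than $5$. By the strong Markov property, the decrease $W$ of $f$ in one ideal step, including its two hops, satisfies
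$$
W\ge0,\qquad\P(W\ge2+5i)\le2^{-i}\quad(i=0,1,\ldots),
$$
whatever the starting set.

Let $W_1,W_2,\ldots$ be the successive decreases, with $W_i=1$ for the steps after $v$ has been reached. The $W_i-1$ are martingale differences with uniform exponential tails. Bernstein's inequality for martingales gives an absolute constant $c>0$ such that, for all $p\ge1$,
$$
\P\left(|W_1+\cdots+W_p-p|\ge p/20\right)\le2e^{-cp}.
$$
If $v$ is not reached in $p$ steps, the sum is at most $f(\{u\})$. If it is reached, the sum is at least $f(\{u\})$. For the first claim take $p=k\ell$, so that $f(\{u\})\le0.9p$. For the second take $p=3\ell/2$, so that $f(\{u\})>1.2p$.

The set reached by ideal steps from $S$ is the union of the sets reached from its elements. So (d) follows from (c) and (\ref{equ:sandwich}).
\end{proof}

We use spreads in two ways. First, $k$ successive spreads from a set $Z$ define \emph{layers}. Layer $0$ is $Z$, and layer $i$ consists of the nodes first reached by the $i$th spread. By Lemma~\ref{lem:dist}(d), every node within distance $k$ of $Z$ gets a layer, and
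\begin{equation}\label{equ:layers}
\text{every node of a positive layer is within distance $2$ of a node of a lower layer.}
\end{equation}

Second, say that two sets \emph{touch} if they intersect or are joined by an edge, and let $\mathrm{diam}_j(C)$ be the diameter of $C$ in $d_{j,C}$. A spread in a union of sets, no two of which touch, acts separately in each of them. Suppose that each of these sets has $\mathrm{diam}_j=O(\Lambda)$. Then, in all of them at once, we can send a rumour through the set in $O(\Lambda^2)$ rounds, and hence elect a node of the set in $O(\Lambda^3)$ rounds.

\paragraph{Step 2: Self-contained neighbourhoods} A ball of $d_{j,A}$ may have a large diameter in its own metric, because the fast routes to its boundary may need nodes outside the ball. The next lemma produces a neighbourhood that does not have this defect.

\begin{lemma}\label{lem:closure}
Given a level $j$ and sets $S\subset A$, the nodes can compute in $O(\Lambda^2)$ rounds a set $F\subset A$, the \emph{closure} of $S$ in $A$, such that w.h.p.
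\begin{enumerate}[(a)]
\item $F$ contains every $v$ with $d_{j,A}(S,v)\le2$;
\item $d_{j,F}(S,v)\le L$ for every $v\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes maintain sets $I\subset U$, starting from $I=S$ and $U=A$. An iteration performs one spread from $I$ inside $U$, with result $X$. According to a common coin, it then either \emph{grows}, setting $I=X$, or \emph{shrinks}, setting $U=X$. There are $L/2$ iterations, and the first two are forced to grow. The output $F$ is the final set $I$. The first two iterations give (a), by Lemma~\ref{lem:dist}(d).

A node of $U\setminus I$ leaves this difference under one of the two outcomes of the coin: under growing if it is in $X$, and under shrinking if it is not. So w.h.p.\ $I=U=F$ at the end.

Consider an iteration that grows, with sets $I\subset X\subset U$. For the analysis, define a set $K$ as follows. Start with $K=U$. As long as some $w\in K$ has $d_{j,K}(I,w)>2$, delete one such node, chosen by a fixed rule. The final set $K$ depends only on $I$ and $U$, it contains $I$, and
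\begin{equation}\label{equ:K}
d_{j,K}(I,w)\le2\quad\text{for all }w\in K.
\end{equation}

We first show that $X\subset K$ w.h.p. Run $3\ell/2$ ideal steps from $I$ inside each of the successive sets $K$, with the same contacts and the same parameters $g$. The runs before and after the deletion of $w$ agree unless the former reaches $w$. By Lemma~\ref{lem:dist}(c), w.h.p.\ it does not. There are at most $n$ deletions, so w.h.p.\ the run inside $U$ stays in the final set $K$. By (\ref{equ:sandwich}), so does the spread.

We next show that $K\subset F$ w.h.p. For $X'\subset K$, let $\varphi(X')$ be the probability that $\ell$ ideal steps from $X'$ inside $K$ fail to cover $K$. This function is decreasing in $X'$. The set $X\cap K$ dominates the result of $\ell$ ideal steps from $I$ inside $K$. Hence $\E(\varphi(X\cap K))$ is at most the probability that $2\ell$ ideal steps from $I$ inside $K$ fail to cover $K$. By (\ref{equ:K}) and Lemma~\ref{lem:dist}(c), they cover it w.h.p. Every later spread starts from a superset of $X$. If it runs inside a superset of $K$, it fails to cover $K$ with conditional probability at most $\varphi(X\cap K)$. If it covers $K$, the next set $U$ again contains $K$. By induction over the later iterations, w.h.p.\ the final set $U=F$ contains $K$.

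Therefore every node added to $I$ by a growing iteration is within $d_{j,F}$-distance $2$ of the previous set $I$. There are at most $L/2$ such iterations, which gives (b).
\end{proof}

\paragraph{Step 3: Moving a unit over a long distance}

\begin{lemma}\label{lem:jump}
Let a level $j$ and a family of sets be given, no two of which touch. Suppose that each set $F$ of the family has $\mathrm{diam}_j(F)\le2L$ and contains two distinct marked nodes $a$ and $a'$, and that $a$ holds a sign $\eta$. In $O(\Lambda^5)$ rounds the nodes can perform unit transfers whose net effect, w.h.p., is to subtract $\eta$ from $y_a$ and add $\eta$ to $y_{a'}$, in every set $F$. In each round, a node takes part in at most one transfer.
\end{lemma}

\begin{proof}
We describe the procedure in one set $F$. It runs in all of them at once. First, $\eta$ is announced in $F$. If $a$ and $a'$ are neighbours, they detect this and make a single transfer. Assume that they are not.

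A \emph{chain} is a sequence $C_0=\{a\},C_1,\ldots,C_k,C_{k+1}=\{a'\}$ of subsets of $F$, called \emph{beads}, in which two beads touch if and only if they are consecutive. Each bead has a label in $\mathbb Z/5\mathbb Z$, and the label increases by $1$ or $2$ from each bead to the next. A node lies in at most two beads, and it stores their labels. Beads with equal labels are at least three places apart. The predecessor and the successor of a bead with label $c$ have labels in $\{c-2,c-1\}$ and $\{c+1,c+2\}$, respectively. These two sets are disjoint, so in $O(1)$ rounds each node of the bead can find out whether it touches the predecessor, and whether it touches the successor.

Say that the chain has \emph{level} $i$ if every bead has $\mathrm{diam}_i\le7L$. We start with the chain $\{a\},F,\{a'\}$, labelled $0,1,2$, which has level $j$.

\medskip\noindent\emph{Lowering the level.} Let the chain have level $i\ge1$. We replace each bead other than $C_0$ and $C_{k+1}$ by a sequence of new beads. The five labels are treated in turn, and the old beads with the current label are treated simultaneously. They do not touch each other, and their predecessors and successors do not change during this turn. All spreads are at level $i-1$.

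Let $C$ be such a bead. By Lemma~\ref{lem:dist}(b), $\mathrm{diam}_{i-1}(C)\le28L$. Let $P$ and $Z$ be the nonempty sets of nodes of $C$ that touch the current predecessor and successor, respectively. Compute layers from $Z$ inside $C$, using $28L$ spreads, so that every node of $C$ has a layer. Elect a node $w\in P$. Start a list whose only member is the predecessor of $C$, and repeat the following.
\begin{enumerate}[(i)]
\item Compute the closure $F'$ of $\{w\}$ in $C$.
\item Find the first member of the list that touches $F'$. Delete all later members, and append $F'$.
\item If $F'$ meets $Z$, stop. Otherwise, elect as the new $w$ a node of $F'$ whose layer is lower than that of the old $w$.
\end{enumerate}
In (ii), the last member of the list touches $F'$, because $w$ lies in it or, the first time, $w\in P$. In (iii), a suitable node exists by (\ref{equ:layers}) and Lemma~\ref{lem:closure}(a). The layer of $w$ decreases, so the loop stops after at most $28L+1$ repetitions.

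At all times, two members of the list touch if and only if they are consecutive. In particular, a node has to store at most two positions in the list. Let the final list consist of the predecessor and $F_1,\ldots,F_p$. Only $F_p$ touches the successor, by the stopping rule. No other bead of the chain touches a subset of $C$. So replacing $C$ by $F_1,\ldots,F_p$ preserves the property that exactly the consecutive beads touch. By Lemma~\ref{lem:closure}(b), each of these sets has $\mathrm{diam}_{i-1}\le2L$.

It remains to assign labels. If $p\le3$, we use the union of $F_1,\ldots,F_p$ as one new bead, with the label of $C$. It has $\mathrm{diam}_{i-1}\le6L+2\le7L$. If $p\ge4$, the interval $[p-1,2p-2]$ contains a multiple of $5$. So we can give both $F_1$ and $F_p$ the label of $C$, with increments $1$ or $2$ in between, by a fixed rule that depends on $p$.

One repetition of (i)--(iii) needs a closure, an election, and $O(\Lambda)$ rumours through $C$, which test the members of the list and announce the layer of $w$. This takes $O(\Lambda^3)$ rounds. Hence lowering the level takes $O(\Lambda^4)$ rounds, and we reach level $0$ in $O(\Lambda^5)$ rounds.

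\medskip\noindent\emph{The transfers.} At level $0$, the graph induced on any bead has diameter $O(\Lambda^2)$, by Lemma~\ref{lem:dist}(b). Elect a node $z_i$ in each bead $C_i$, one label at a time. Then treat the labels in turn once more. The sets $C_i\cup C_{i+1}$, where $C_i$ has the current label, are connected, and no two of them touch. A bead learns by a hop and a rumour whether it belongs to one of them. In each of these sets, $O(\Lambda^2)$ hops compute the graph distance to $z_{i+1}$. A marker then walks from $z_i$ to $z_{i+1}$. In each round it moves to the first node of the set that it meets at a smaller distance, and when it moves from $u$ to $v$ it transfers $\eta$ from $y_u$ to $y_v$. The net effect is to move $\eta$ from $z_i$ to $z_{i+1}$. Summing over $i=0,\ldots,k$ proves the lemma.
\end{proof}

\paragraph{Step 4: Bringing odd entries together} We say that a node $v$ holds a \emph{token} if $y_v$ is odd. To \emph{move} the token from $v$ to $w$ is to subtract $\eta=\sgn(y_v)$ from $y_v$ and add it to $y_w$. A move preserves $\sum_vy_v$ and does not increase $\sum_v|y_v|$. If $w$ holds a token, both tokens disappear.

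Write $d_j=d_{j,V}$ and $\rho=2L+2$. The tokens are \emph{crowded at level $j$} if each of them is within $d_j$-distance $4\rho$ of another one. By Lemma~\ref{lem:dist}(b), two or more tokens are always crowded at level $J$.

\begin{lemma}\label{lem:gather}
Suppose that the tokens are crowded at level $j+1$. In $O(\Lambda^7)$ rounds they can be moved so that, w.h.p., they are crowded at level $j$ and their number is unchanged.
\end{lemma}

\begin{proof}
Spreads are at level $j$, and distances refer to $d_j$ unless stated otherwise. Tokens will be \emph{frozen} as we proceed, and a frozen token does not move again during this procedure. Initially no token is frozen.

\medskip\noindent\emph{Freezing.} A \emph{proximity test} repeats the following $\Theta(\Lambda)$ times. Each token tosses a coin, and $\rho$ spreads are started from the tokens with heads. A token with tails that is reached becomes \emph{alarmed}. After these repetitions, $2\rho$ spreads are started from the alarmed tokens. Every token that they reach is frozen, including the alarmed ones.

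By Lemma~\ref{lem:dist}(d), w.h.p.\ every token within distance $\rho$ of another one is alarmed. An alarmed token is within $2\rho$ of another token, which is then frozen too. Any other token frozen by the test is within $4\rho$ of an alarmed one. Thus, after each test,
\begin{enumerate}[(A)]
\item every frozen token is within distance $4\rho$ of another frozen token;
\item every unfrozen token is at distance more than $\rho$ from all other tokens.
\end{enumerate}
By (A), it suffices to freeze all tokens.

\medskip\noindent\emph{Marching.} Let $Z$ be a set of tokens and $k\ge1$ an integer. A \emph{march} towards $Z$ with range $k$ first computes layers from $Z$ in $V$, using $k$ spreads. The \emph{movers} are the unfrozen tokens outside $Z$ that get a layer. The following is then repeated $k$ times. Run a proximity test, and compute the closure $F$ in $V$ of the set of movers that are still unfrozen. In the component of $F$ that contains such a mover $a$, elect a node $a'$ of lower layer than $a$. Move the token from $a$ to $a'$ by Lemma~\ref{lem:jump}.

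We check that this is possible. Every node of $F$ is within $d_{j,F}$-distance $L$ of an unfrozen mover. By (B), these movers are more than $2L+2$ apart in $d_j$, and hence in $d_{j,F}$. So each component of $F$ contains exactly one of them, and it has $\mathrm{diam}_j\le2L$. By (B) again, an unfrozen mover $a$ is at distance more than $2$ from $Z$, so its layer is at least $2$. By (\ref{equ:layers}) there is a node of lower layer within distance $2$ of $a$. This node lies in $F$ by Lemma~\ref{lem:closure}(a), and it is at distance more than $L$ from the other movers, so it lies in the component of $a$. Finally, $d_j(a,a')\le L$, so $a'$ holds no token.

A mover starts in a layer at most $k$, and each move lowers its layer. So it is frozen by the $k$th test at the latest. In summary, a march freezes all its movers, displaces each of them by at most $kL$, and moves no other token.

\medskip\noindent\emph{The schedule.} Perform $\Theta(\Lambda)$ marches with range $16\rho$. In each of them, every token joins $Z$ independently with probability $1/2$. Then perform one march with range $16\rho(L+1)$ towards the set of frozen tokens.

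By the hypothesis and Lemma~\ref{lem:dist}(b), each token $a$ has initially another token $\bar a$ within distance $16\rho$. W.h.p.\ one of the random marches has $\bar a\in Z$ and $a\notin Z$. If both tokens are unfrozen at its start, then neither has moved, so $a$ is a mover and gets frozen. Hence, after the random marches, $a$ or $\bar a$ is frozen. Suppose that $a$ is not. Then $a$ has not moved, and the frozen token $\bar a$ has moved in at most one march. So they are within distance $16\rho(L+1)$, and the last march freezes $a$.

The ranges of all marches add up to $O(\Lambda^2)$, and each repetition within a march takes $O(\Lambda^5)$ rounds.
\end{proof}

\paragraph{Step 5: Pairing and halving} A \emph{sweep} applies Lemma~\ref{lem:gather} for $j=J-1,\ldots,0$. If there are at least two tokens, each of them is then within graph distance $12\ell\rho$ of another one, by Lemma~\ref{lem:dist}(b). If there is at most one token, there are no movers and nothing changes.

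The sweep ends as follows. Each token joins a set $Z$ with probability $1/2$, and $12\ell\rho$ hops compute the graph distance to $Z$ up to that value. There is then one round for each $i=12\ell\rho,\ldots,1$. In it, a node $u$ at distance $i$ that holds a token waits for its first contact with a node $v$ at distance $i-1$. If $v$ holds no token, the token of $u$ moves to $v$. Otherwise the token of $v$ moves to $u$, and both disappear. In either case $y_u$ becomes even. The node $v$ alternately receives a token and gives one away, so $|y_v|$ never exceeds its value at the start of the round by more than $1$, whatever its degree.

Afterwards, tokens remain only in $Z$ and at nodes that the hops did not reach. If there were $k\ge2$ tokens, each was outside $Z$ and reached with probability at least $1/4$. So the expected number of remaining tokens is at most $3k/4$. A phase of the halving test consists of $\Theta(\Lambda)$ sweeps, after which w.h.p.\ at most one token is left.

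A sweep takes $O(\Lambda^8)$ rounds, so the test takes $O(\Lambda^{10})$ rounds. The procedures are nested to a bounded depth, and each uses $O(1)$ registers with $\Lambda^{O(1)}$ values. In each round $\max_v|y_v|$ grows by at most $1$. It therefore stays below $Y$, and no transfer is refused.

Now let $\varepsilon$ be the majority sign, so that initially $\sum_vy_v>0$. When at most one entry is odd,
$$
\sum_v\lfloor y_v/2\rfloor=\Big\lfloor\frac12\sum_vy_v\Big\rfloor
\qquad\text{and}\qquad
\sum_v\big|\lfloor y_v/2\rfloor\big|-1\le\frac12\Big(\sum_v|y_v|-1\Big).
$$
So the sum stays nonnegative, and after $\Lambda$ phases $\sum_v|y_v|\le1+(n-1)2^{-\Lambda}<2$. At most one entry is then nonzero, and it cannot be negative. All nodes accept.\qed

\section{Application to Particular Graphs}\label{sec:app}

In this section $N$ is a polynomial upper bound on $n$ and on the ratio of the rates. All upper bounds hold for every voting margin.

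\subsection{Graphs with Equal Rates}

Let every edge have rate $1$. Let $G$ have $m$ edges, diameter $D$ and edge connectivity $\kappa$. By optional stopping, the expected number of interactions up to time $T$ is $m\,\E(T)$. Following~\cite{ARV}, let $B(G)$ be the expected number of interactions for a rumour from the worst source to reach all nodes. Then $m\sigma\le B(G)$. The relaxation time used in~\cite{RSSV} is $\tau_{\rm rel}=2m/\lambda$. Lemma~\ref{lem:sigma}(b) gives $1/\kappa\le\sigma\le D$, and we obtain the following.

\begin{corollary}\label{cor:unit}
On every connected graph, the expected number of interactions until the configuration is stable is
$$
O\left(\min\{B(G)+m,\ mD,\ \tau_{\rm rel}\}\log^{13}n\right).
$$
It is within a factor $O(\kappa\log^{13}n)$ of the worst-input expected number of interactions of any protocol on the same graph.
\end{corollary}

Since $\kappa\le2m/n$, the factor is polylogarithmic on all graphs of polylogarithmic average degree. Over all graphs, the bound is $\tilde O(n^3)$. This is optimal: a clique on $n/2$ nodes with a path on $n/2$ nodes attached has $m\sigma=\Omega(n^3)$, and Proposition~\ref{pro:lower} applies.

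\subsection{Paths, Cycles and Trees}

Let the rates be $1$ and the degrees at most $\Delta$. The expected number of walks of $D$ edges from a given node, with contacts at increasing times in $[0,t]$, is at most $(\Delta t)^D/D!$. For $t=D/(2e\Delta)$ this is at most $1/2$, so $\sigma\ge D/(4e\Delta)$. On a tree, $\sigma=D$ whatever the degrees.

\begin{corollary}
On every tree and on every connected graph of bounded degree, with unit rates, the optimal expected convergence time is $\tilde\Theta(D)$, and the protocol attains it.
\end{corollary}

For paths and cycles this is $\tilde\Theta(n)$, compared with the bound $O(n^2\log n)$ for interval consensus~\cite{DV}. For a $d$-dimensional torus it is $\tilde\Theta(n^{1/d})$, while $1/\lambda=\Theta(n^{2/d})$. For a balanced binary tree it is polylogarithmic, while $1/\lambda=\Omega(n)$.

\subsection{Complete Graphs, Stars and Erd\H{o}s--R\'enyi Graphs}

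We use the rates of~\cite{DV}. The complete graph with rates $1/(n-1)$ has $\lambda=n/(n-1)$, so $\E(T)$ is polylogarithmic. The same holds for any network with $q^*\le1$ and a spectral gap bounded away from zero. This is optimal up to a polylogarithmic factor, because $\sigma\ge1/q^*$.

The star with rates $1/(n-1)$ has $\sigma=2(n-1)$ and $1/q_{\min}=n-1$. The optimal time is therefore $\tilde\Theta(n)$.

Consider the Erd\H{o}s--R\'enyi graph with edge probability $p=c\log(n)/n$, for a constant $c>1$, and rates $1/((n-1)p)$. With probability tending to $1$, it is connected and has diameter $O(\log n)$. In that case $\theta(Q)=O(\log^2n)$, and $\E(T)$ is polylogarithmic.

\subsection{Tuning the Contact Rates}

We now turn to the design question of~\cite{DV}. Let a connected graph $G$ be given. As the communication constraint, we allow any rates supported on its edges such that $q_v\le1$ for every node. The \emph{poise} $\pi(G)$, introduced by Ravi~\cite{Ravi}, is the minimum over all spanning trees of the diameter plus the maximum degree.

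\begin{proposition}\label{pro:tune}
For every connected graph $G$ there are admissible rates under which the protocol, with $O(\log\log n)$ bits per node, has $\E(T)=O(\pi(G)\log^{14}n)$. For all admissible rates and every protocol, some input has $\E(T)=\Omega(\pi(G)/\log n)$.
\end{proposition}

The proof is in Appendix~\ref{app:tune}. A spanning tree whose poise is within a polylogarithmic factor of the minimum can be found in polynomial time~\cite{Ravi}, so nearly optimal rates can be computed efficiently.

\section{Conclusion}\label{sec:conc}

We have shown that $O(\log\log n)$ bits per node are enough to free binary consensus from the speed of a random walk, while keeping it correct with probability $1$. On sparse graphs with equal rates, on expanders, and on every graph once the rates are tuned, unlimited memory improves the convergence time by at most a polylogarithmic factor.

Two questions remain. The first is whether the term $1/q_{\min}$ can be removed, which would give the time $\tilde\Theta(\sigma)$ on every network. Our proof needs every edge to be used in every round, both to make the metrics $d_j$ concentrated and to carry out the transfers. The second is how far the number of states and the power of $\log n$ can be reduced.

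\appendix

\section{Proof of Lemma~\ref{lem:rounds}}\label{app:rounds}

\paragraph{The clock} By Lemma~\ref{lem:sigma}(a), there is a time $s=O(\sigma\Lambda)$ with the following property. In a window of length $s$ that starts at a stopping time, w.h.p.\ the clock contacts carry a rumour from every node to every other node.

Fix an epoch $h$ that is started, and write $\omega=\omega_h$. Let $e_r$ be the first time at which some node has the value $(h,r)$. W.h.p., all nodes have at least this value by time $e_r+s$.

The timer of a node $v$ runs for a number of blocks that is a sum of $M$ independent geometric variables with mean $2^h$. Its clock contacts have rate $q_v/2$. By Chernoff bounds, w.h.p.\ an uninterrupted run of the timer lasts between $0.995$ and $1.005$ times $2bM2^h/q_v$. All timers for $(h,r)$ start at or after $e_r$. A node with $q_v=q^*$ starts its timer by $e_r+s$, unless $e_{r+1}$ has already occurred. Thus, w.h.p.,
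\begin{equation}\label{equ:clock}
0.995\,\omega\le e_{r+1}-e_r\le1.005\,\omega+s\qquad(1\le r<R).
\end{equation}

By time $e_R+s$ all nodes have halted, unless some node has left the epoch. Suppose that two verdicts differ, or that all are ``none''. Within a further time $s$, any two nodes are joined by a sequence of clock contacts, so some contact triggers rule~5. This proves the first assertion.

\paragraph{Parts (a) and (b)} Generate the data contacts and their coins from a separate family of Poisson processes for each clock value. A family is used on an edge while both endpoints have that value. This does not change the law of the protocol. The registers influence the clock only through halted nodes. So the evolution of all clock values up to time $e_R$ is independent of the families of epoch $h$, and we condition on it.

In a long epoch, $\omega$ is at least a large constant times $\sigma\Lambda$, by Lemma~\ref{lem:sigma}(c). In particular $s\le\omega/200$. By (\ref{equ:clock}), all nodes have left round $R-2$ by time $e_R$. For $r\le R-2$, all nodes are in round $r$ during the \emph{inner window} $[e_r+s,e_{r+1})$, of length at least $0.99\,\omega$. No node is in round $r$ outside the \emph{outer window} $[e_r,e_{r+1}+s]$, of length at most $1.02\,\omega$. This gives (a).

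In the inner window a rumour reaches all nodes w.h.p., by Lemma~\ref{lem:sigma}(a). Each node has at least $2b$ data contacts w.h.p., since $q_v\ge1/\sigma$. It tosses one coin at each of them, and uses the coins as they come, without storing them. If $\theta=\sigma+1$, then $\omega\ge c_0\Lambda^2$. As every edge has rate at least $1$, it then has a data contact w.h.p. This gives (b).

\paragraph{Part (c)} Put $p_j=2^{j-J-6}\le1/64$. A \emph{trial} succeeds if $J+6-j\le b$ coins are all heads, which has probability $p_j$. In the first round, each node draws a uniform position in $\{1,\ldots,b\}$ and makes one trial.

In the second round, the nodes of $S$ are informed from the start. An uninformed node $v\in A$ divides its data contacts with informed nodes into blocks of $b$. The trial made in advance belongs to the first block, and the coins tossed during each block make up the trial of the next one. The node becomes informed at its chosen position in the first block whose trial succeeded. This needs $O(1)$ counters of size $O(b)$.

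Thus $v$ becomes informed at its $\nu_v$th contact with an informed node, where the $\nu_v$ are independent of each other and of the contact times. If $k$ is in position $i$ of its block, then
$$
\P(\nu_v=k\mid\nu_v\ge k)=\frac{p_j/b}{1-p_j(i-1)/b}\in\left[\frac{p_j}b,\ \frac{64}{63}\cdot\frac{p_j}b\right].
$$
So $\nu_v$ lies stochastically between two geometric variables with these parameters. The informed set can only grow when contacts are added or the $\nu_v$ are lowered. If the $\nu_v$ are geometric with parameter $p$, the process is the rumour in $A$ with rates $p\,q_{u,v}/2$. Comparing with the inner and outer windows proves the two dominations, with
$$
t_j=\frac{0.99\,\omega\,p_j}{2b},
$$
because $(1.02/0.99)(64/63)<9/8$.

Finally, $t_J=0.99\,\omega/(128b)\ge\sigma$ if $c_0$ is large. Also $\omega\le2bM2^H\le N^5$, so $t_0\le2^{-J}\omega\le N^{-4}$, while the total rate is at most $N^3$.\qed

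\section{Proof of Proposition~\ref{pro:doubling}}\label{app:doubling}

Consider one round, and let $\mu$ be the mean of the $y_v$. We show that w.h.p.\ every $y_v$ is within $Y/8$ of $\mu$ after the averaging.

Without rounding, $\sum_v(y_v-\mu)^2$ starts at most at $NY^2$ and never increases. As in the proof of Lemma~\ref{lem:sigma}(c), its expectation shrinks by a factor $e^{-0.99\lambda\omega_h/4}$ while all nodes are in the round. Since $\lambda\omega_h\ge c_0\Lambda^2$, w.h.p.\ it ends below $1$.

To bound the rounding errors, condition on the contacts $\{u_1,v_1\},\ldots,\{u_k,v_k\}$ of the round. Let $A_i$ be the symmetric matrix that averages the entries $u_i$ and $v_i$. Fix a node $v$ with indicator vector $\mathbf 1_v$, and put $w_i=A_{i+1}\cdots A_k\mathbf 1_v$. The total rounding error at $v$ is
$$
\sum_{i=1}^k\xi_i\,(w_i(u_i)-w_i(v_i)),
$$
where the $\xi_i\in\{0,\pm1/2\}$ are martingale differences. Since $w_{i-1}=A_iw_i$, we have $(w_i(u_i)-w_i(v_i))^2=2(\|w_i\|_2^2-\|w_{i-1}\|_2^2)$. These squares sum to at most $2$. By Azuma's inequality, the error is $O(\sqrt\Lambda)$ w.h.p., which proves the claim.

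For the majority sign, initially $\mu\ge1/N$. As long as $0<\mu\le Y/8$, the averaged values lie in $[-Y/8,Y/4]$. Then no node fails or truncates, and $\mu$ doubles. So by phase $2\Lambda$ we have $\mu>Y/8$, and all averaged values are positive. They remain positive, and all nodes accept.\qed

\section{The Time from an Arbitrary Reachable Configuration}\label{app:fallback}

Recall that $q_{\min}=1$. If the largest clock value is $(h,r)$ with $r<R$, it increases in expected time $O(bM2^H)$, since a node that holds it has $q_v\ge1$. If it is $(h,R)$, then in expected time $O(\sigma\Lambda)$ either it increases or the configuration becomes stable. There are $HR$ such values. So in expected time $O(N^5)$, either the configuration is stable or all nodes have the value $\infty$.

In the four-state protocol, every node carries a particle, which has a sign and is either strong or weak. Initially all particles are strong and carry the inputs. At a contact, the two particles change places. In addition, two strong particles of opposite signs both become weak, and a weak particle that meets a strong one takes its sign. The sum of the signs of the strong particles is preserved. At most $n/2$ cancellations remove the strong particles of the minority. After that, at most $n$ conversions remove its weak particles, and the configuration is stable. It therefore suffices to show that two given particles meet in expected time $O(n^3)$.

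Their positions form a Markov chain with symmetric rates on fewer than $n^2$ states, which we kill when the particles meet. Let $\mathcal G(z,z')$ be the expected time spent in $z'$ when starting from $z$. Then $\mathcal G(z,z')=\mathcal G(z',z)\le\mathcal G(z,z)$. The value $\mathcal G(z,z)$ is the effective resistance between $z$ and the killed state, with the rates as conductances. Moving one particle towards the other along a shortest path shows that this resistance is $O(n)$. Summing over $z'$ gives $O(n^3)$. The four-state protocol thus needs expected time $O(n^4)$, and the total is $O(N^5)$.\qed

\section{Proof of Proposition~\ref{pro:tune}}\label{app:tune}

Write $\pi=\pi(G)$, and take a rooted spanning tree that attains it. As in~\cite{ST}, call the edge from a node to a child with the largest subtree \emph{heavy}, choosing one such child for each node. Call the other tree edges \emph{light}. Give heavy edges the rate $1/4$, light edges the rate $1/(4\pi)$, and all remaining edges the rate $0$. A node has at most two heavy edges and at most $\pi$ light ones, so $q_v\le1$.

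A path in the tree has at most $\pi$ edges. At most $2\log_2n$ of them are light, because the size of the subtree at least halves when we descend a light edge. By Lemma~\ref{lem:sigma}(b), $\sigma\le4\pi+8\pi\log_2n$. Also $1/q_{\min}\le4\pi$ and $q_{\max}/q_{\min}\le2n$. Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, take any admissible rates. We may assume that they form a connected network, since otherwise no protocol is correct. Then $\sigma\ge1$. Let $t=c\,\sigma\log n$ for a large constant $c$, let $k=\lceil6t\rceil$, and start a rumour at some node. By Lemma~\ref{lem:sigma}(a), it reaches all nodes by time $t$ with probability at least $3/4$.

The probability that a given node has $k$ or more contacts by time $t$ is at most $t^k/k!\le2^{-k}$. The same bound holds for the expected number of walks of $k$ edges from the source with contacts at increasing times in $[0,t]$. So with positive probability, the edges along which the nodes were first informed form a spanning tree of depth and maximum degree less than $k$. Hence $\pi\le3k=O(\sigma\log n)$, and Proposition~\ref{pro:lower} completes the proof.\qed

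\end{document}
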